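\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\pr}{^{\mathrm p}}
\newcommand{\du}{^{\mathrm d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\const}{\mathrm{const}}

\title{Classification of 6R manipulators solvable by radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse kinematics, Pieper's condition, Galois group, Bennett condition, Bond theory}

\begin{document}

\begin{abstract}
We determine all serial manipulators with six revolute joints whose inverse kinematics is solvable by radicals. Pieper showed in 1968 that three consecutive concurrent axes suffice. We prove that this condition is also necessary, except for three explicit families in which all offsets vanish. The method is to freeze a middle joint at an isotropic position. This splits the manipulator into two short chains, and we recover enough of the Galois group from the way their solution curves meet.
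\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A 6R manipulator is an open chain of rigid bodies connected by six revolute joints. Its inverse kinematics problem asks for the joint angles that bring the last body into a prescribed pose. We always assume that the attainable poses form a six-dimensional set. The manipulator is \emph{solvable} if the tangents of the half angles can be expressed by radicals in the coordinates of the pose. This is the algebraic meaning of a closed-form solution.

Closed-form solutions have guided the design of robot arms since the thesis of Pieper \cite{Pieper}. A manipulator is solvable if three consecutive axes are \emph{concurrent}, that is, pass through one point or are parallel. A general manipulator has $16$ complex solutions \cite{Primrose,LeeLiang,RaghavanRoth}. Mavroidis and Roth \cite{MavroidisRoth} found special geometries, among them Bennett conditions, for which the number is smaller. Solvers based on geometric decomposition give closed forms under Pieper's condition and use a numerical search otherwise \cite{EliasWen}.

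These results give sufficient conditions. To our knowledge, the converse problem of finding all solvable manipulators has remained open. Counting solutions does not decide it: there are solvable manipulators with $16$ solutions and unsolvable ones with $6$. We give the complete answer. Number the five links between consecutive axes from $1$ to $5$, and call a link a \emph{cross} if its two axes meet at a right angle. The Bennett ratio of a link is the distance of its axes divided by the sine of their angle.

\begin{Thm}[Main Theorem I, see Theorems \ref{thm:suff} and \ref{thm:nec}]\label{main}
A 6R manipulator is solvable if and only if one of the following holds.
\begin{enumerate}
\item Three consecutive axes are concurrent.
\item All offsets are zero, and the five links have the same finite Bennett ratio.
\item All offsets are zero, and links $1$, $3$, $5$ are crosses.
\item All offsets are zero, links $1$ and $5$ are crosses, and links $2$, $3$, $4$ have the same finite Bennett ratio.
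\end{enumerate}
\end{Thm}

In particular, Pieper's condition is necessary as soon as one offset is nonzero. For example, the common offset-wrist design, in which link $2$ has parallel axes, the other links are crosses, and the offsets at joints $4$ and $5$ are nonzero, is never solvable. The same method identifies the Galois group under explicit inequalities.

\begin{Thm}[Main Theorem II, see Theorem \ref{thm:S16}]
If no two consecutive axes are parallel, all offsets are nonzero, and the offsets at joints $3$ and $4$ have different absolute values, then the Galois group of the inverse kinematics is $S_{16}$.
\end{Thm}

The sufficiency in Theorem \ref{main} rests on known phenomena, namely half-turn symmetries and the drop in degree observed in \cite{MavroidisRoth}. Our contribution is the necessity.

Our approach comes from the work of Duarte Guerreiro, Li and Schicho \cite{DLS} on the mobility of closed loops. They freeze a joint, read Bennett conditions and concurrency on the absolute cone, and lift information about the smaller linkage to the original one. We carry this out for monodromy instead of mobility. We freeze joint $3$ or joint $4$ at one of the two complex positions at which bonds occur \cite{HSS}, and we leave the resulting limit of the pose general. The inverse kinematics then degenerates into double covers of a line, which meet where both joints are frozen. Each meeting point lifts to a transposition unless it collides with another one, and collisions force strong conditions on the links (Lemma \ref{lem:linked}). The general idea of bounding a Galois group by degeneration goes back to \cite{Harris,Vakil}.

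\section{Preliminaries}

Let $\DD=\CC[\eps]/(\eps^2)$, and write $z=z\pr+\eps z\du$ for elements of $\DD$ and for vectors and matrices over $\DD$. For a unit $z$ put $\ell(z)=z\du/z\pr$, so that $\ell(zz')=\ell(z)+\ell(z')$. The complex dual quaternions form the algebra of $2\times2$ matrices over $\DD$. The complexified motion group consists of the matrices with determinant in $\CC^*$, modulo $\CC^*$. We index rows and columns by signs, write $\e_\pm$ for the standard basis, and put
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
A row or column $x$ is \textbf{regular} if both entries are units. In that case we define $w(x)$ and $u(x)$ by
\[
\ell(x_\pm)=w(x)\pm u(x).
\]
Up to units, $x$ is a point of $\PP^1(\DD)$, which is the absolute cone of \cite{DLS} without its vertex.

Let $F$ be a dominant rational map from an irreducible fourfold to $\CC^4$. The Galois group of the corresponding field extension equals the monodromy group of $F$ \cite{Harris}. It permutes the points of a general fibre, which we call \textbf{sheets}. Let $\cN\to\CC^4$ be the normalisation of $\CC^4$ in the larger field. We use the following standard facts.
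\begin{enumerate}
\item[(F1)] The monodromy over a subvariety not contained in the branch locus is a subgroup.
\item[(F2)] The local monodromy group at a point of $\CC^4$ has one orbit for each point of $\cN$ above it. The orbit consists of the sheets converging to that point.
\item[(F3)] If $F$ is regular at a point of a normal birational model, then so is the induced map to $\cN$. If the point is also isolated in its fibre, this map is a local isomorphism (Zariski's main theorem).
\item[(F4)] The monodromy group of the line sections of an irreducible plane curve of degree $k$ is $S_k$ \cite[Chapter III, \S1]{ACGH}.
\end{enumerate}

The next lemma is a standard argument with Jordan sets.

\begin{Lem}\label{lem:jordan}
Let $G$ be a transitive group of degree $d$ with a subgroup that fixes a set $\Phi$ of $f$ points and is transitive on the remaining points. Suppose that $(d,f)=(8,2)$ or $(16,4)$ and that $\Phi$ is not a block. Then $G$ is not solvable.
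\end{Lem}
\begin{proof}
The complements of any two translates of $\Phi$ overlap. Hence the pointwise stabiliser of an intersection of translates is transitive on its complement. A minimal nonempty intersection is a block, of size $1$ or $2$, and $\Phi$ is a union of at least two of its translates. So $G$ acts $2$-transitively on $q=8$ or $16$ blocks, and the stabiliser of two blocks has order at least $6$. By Huppert's theorem \cite{Huppert}, a solvable $2$-transitive group of degree $q=8$ or $16$ is contained in $\mathrm{A\Gamma L}(1,q)$. There the stabiliser of two points has order at most $4$.
\end{proof}

\begin{Lem}\label{lem:circles}
Let two points move on circles about distinct axes. The complex curve on which their squared distance equals $\rho$ is irreducible if $\rho$ is general. The same holds if $\rho\ne0$ is fixed and the second circle is general among the circles about its axis.
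\end{Lem}
\begin{proof}
Let $(r,z)$ and $(r',z')$ be the cylindrical coordinates of the two points with respect to the second axis. The curve is a double cover of the first circle, and its discriminant vanishes where $(r\pm r')^2+(z-z')^2=\rho$. The point $(r,z)$ traces a curve. Under either hypothesis, this curve meets one of these two circles transversally at a general point. So the discriminant has a simple zero.
\end{proof}

\section{Manipulators}

Link $k$ joins the distinct axes $k$ and $k+1$. It has twist angle $\alpha_k$ and distance $a_k$. The offsets $d_2,\dots,d_5$ are the signed distances between the feet of consecutive common normals. Reversing all axes after link $k$ adds $\pi$ to $\alpha_k$, so we may assume $a_k\ge0$ and $0\le\alpha_k<\pi$. Put $c_k=\cos\alpha_k$ and $s_k=\sin\alpha_k$. Link $k$ is \textbf{parallel} if $\alpha_k=0$. Otherwise its \textbf{Bennett ratio} is $b_k=a_k/s_k$. If link $2$ is parallel, we choose its common normal so that $d_2=0$. Likewise $d_5=0$ if link $4$ is parallel. Theorem \ref{main} refers to this choice.

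\begin{Def}
Joint $j$ is a \textbf{Bennett joint} if links $j-1$ and $j$ are not parallel, $b_{j-1}=b_j>0$ and $d_j=0$. We put $n_j=1$ if joint $j$ is a Bennett joint. We also put $n_2=1$ if link $2$ is parallel, and $n_5=1$ if link $4$ is parallel. In all other cases $n_j=2$.
\end{Def}

With a suitable unit of length and $d_1=d_6=0$, set
\begin{gather*}
g_k=\cos(\tfrac{\alpha_k}2+\eps a_k)+\ii\sin(\tfrac{\alpha_k}2+\eps a_k)X,\\
D_j=\diag(1+\eps\ii d_j,\,1-\eps\ii d_j),\qquad r_j=D_j\diag(1,t_j).
\end{gather*}
Here $t_j$ is a M\"obius transform of the tangent of half the joint angle. The pose is $r_1Mr_6$, where
\[
M=g_1r_2g_2r_3g_3r_4g_4r_5g_5 .
\]
The entries of a non-parallel link are units and satisfy
\begin{equation}\label{eq:entries}
\ell(g_k[\rho,\sigma])=(c_k-\rho\sigma)b_k .
\end{equation}
A parallel link has $g_k=1+\eps\ii a_kX$.

We eliminate $t_1$ and $t_6$. Define $U,V,W,T$ by
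\[
\ell(M_{\rho\sigma})=W+\rho U+\sigma V+\rho\sigma\eta,\qquad
T=\frac{\det M\pr}{M\pr_{++}M\pr_{--}+M\pr_{+-}M\pr_{-+}} .
\]
The condition $\det M\in\CC$ says $\eta=-TW$. Hence $U,V,W,T$ determine a general motion up to complex diagonal factors on both sides, and these factors are unique up to scalars. So the inverse kinematics has the same degree $d$ and the same Galois group $G$ as
\[
F\colon(\PP^1)^4\dashrightarrow\CC^4,\qquad (t_2,t_3,t_4,t_5)\mapsto(U,V,W,T).
\]
The manipulator is solvable if and only if $G$ is solvable. Isolated solutions survive a perturbation of the parameters, so $d\le16$ by \cite{Primrose,LeeLiang}. Transposing $M$ reverses the chain. Thus every statement about the left end has a mirror statement about the right end.

For the rest of this section, no three consecutive axes are concurrent. The first lemma is the matrix form of the Bennett criterion of \cite{HSS,DLS}.

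\begin{Lem}\label{lem:entry}
Let $K=g_{j-1}r_jg_j$. If joint $j$ is a Bennett joint and $\rho=-\sigma$, then $K_{\rho\sigma}=(t_j-t^*)\kappa$ with $t^*\in\CC^*$ and a unit $\kappa$. In all other cases $K_{\rho\sigma}$ has no zero on $\PP^1$, and $\ell(K_{\rho\sigma})$ has degree one in $t_j$.
\end{Lem}
\begin{proof}
The entry is linear in $t_j$. If one link is parallel, one coefficient is a unit and the other is a nonzero multiple of $\eps$. Otherwise both are units. By \eqref{eq:entries}, their ratio lies in $\CC$ exactly when $d_j=0$ and $\rho b_{j-1}+\sigma b_j=0$. The case $d_j=b_{j-1}=b_j=0$ is concurrency.
\end{proof}

\begin{Lem}\label{lem:conic}
Let $z$ be regular, and put $u_2=u(z)+\ii d_2$ and $w_2=w(z)$. For $x=g_1r_2z$, the functions $U=u(x)$ and $\Delta=w(x)-w_2$ of $t_2$ satisfy
\begin{equation}\label{eq:conic}
\Delta^2=U^2+u_2^2-2c_1Uu_2-a_1^2 .
\end{equation}
If $s_1^2u_2^2\ne a_1^2$, this conic is smooth and $t_2$ parametrises it isomorphically. If link $1$ is not parallel, then $t_2=0$ and $t_2=\infty$ give the points
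\begin{equation}\label{eq:ends}
(U,\Delta)=(-b_1,\ c_1b_1+u_2)\quad\text{and}\quad(b_1,\ c_1b_1-u_2).
\end{equation}
\end{Lem}
\begin{proof}
Write $g_1=g_1\pr(1+\eps\ii a_1X)$ and compare dual parts. Then $(r_2z)\pr$ is an eigenvector, with eigenvalue $\Delta$, of
\[
\ii a_1X+u_2Z-U(g_1\pr)^{-1}Zg_1\pr .
\]
The square of this matrix is the right side of \eqref{eq:conic}. Both $\ell(x_\pm)$ have degree one in $t_2$ unless link $1$ is not parallel and $u_2=\pm b_1$. Finally, \eqref{eq:ends} follows from \eqref{eq:entries}.
\end{proof}

The last lemma and the next one apply to other consecutive links after a shift of indices. We write $t^\sigma$ for $t^{\pm1}$ according to the sign $\sigma$.

\begin{Lem}\label{lem:two}
Let $x=g_1r_2g_2D_3\e_\sigma$. Then $U=u(x)$ has degree $n_2$ in $t_2$. The branches $w_L(U)$ of $w(x)$ are as follows.
\begin{enumerate}
\item If $n_2=2$, then $w_L=c_2b_2+\sigma\ii d_3+\Delta$. Here $\Delta$ is the irrational function \eqref{eq:conic} with $u_2=\ii d_2-\sigma b_2$.
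\item If joint $2$ is a Bennett joint, then $w_L=\sigma U+\const$.
\item If link $2$ is parallel, then $w_L=\sigma\ii d_3-\sigma c_1U$, and $U+\sigma b_1$ is a nonzero multiple of $t_2^\sigma$.
\end{enumerate}
Suppose that two distinct branches differ by a constant. Then they belong to opposite signs $\sigma$, the constant is $2\sigma\ii d_3$, joint $2$ is not a Bennett joint, and
\begin{equation}\label{eq:sym}
a_2=0\quad\text{or}\quad c_1=d_2=0 .
\end{equation}
\end{Lem}
\begin{proof}
Part (1) is Lemma \ref{lem:conic}. In (2), $\ell(x_{-\sigma})$ is constant and $\ell(x_\sigma)$ has degree one, by Lemma \ref{lem:entry}. In (3), $x$ is a complex multiple of
\[
(1+\eps\sigma\ii d_3)\,g_1(\e_\sigma+\eps\ii a_2t_2^\sigma\e_{-\sigma}),
\]
and the formulas follow. If two irrational square roots of polynomials differ by a constant, they are equal. So in case (1) both $c_1u_2$ and $u_2^2$ must be independent of $\sigma$, which gives \eqref{eq:sym}. In the other two cases compare slopes.
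\end{proof}

\begin{Lem}\label{lem:three}
Let $x=g_1r_2g_2r_3g_3\e_\tau$ for a sign $\tau$. For general $U$, the curve $u(x)=U$ in the $(t_2,t_3)$-plane is irreducible, and $w(x)$ has degree $n_3$ on it. If $n_3=2$, its branch points satisfy the following.
\begin{enumerate}
\item If link $3$ is not parallel, there are four, and some difference of two of them is a nonconstant function of $U$.
\item If link $3$ is parallel, there are two, with midpoint $-\tau c_1c_2U+\const$.
\end{enumerate}
\end{Lem}
\begin{proof}
Apply Lemma \ref{lem:conic} to $z=g_2r_3g_3\e_\tau$. By Lemma \ref{lem:two}, $u_2$ is a nonconstant function of $t_3$. The curve is the double cover of the $t_3$-line defined by
\[
\Delta^2=v^2+\rho_1,\qquad v=u_2-c_1U,\quad \rho_1=s_1^2U^2-a_1^2\ne0 .
\]
The two critical values of $u_2$ given by $v^2+\rho_1=0$ are distinct and move with $U$. So the curve is irreducible and $w=w_2+\Delta$ is nonconstant. Its degree is at most two, because the equations
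\begin{equation}\label{eq:bil}
x\du=(w+UZ)x\pr
\end{equation}
are bilinear in $(t_2,t_3)$. If joint $3$ is a Bennett joint, then $x$ vanishes at a point of $\PP^1\times\PP^1$ by Lemma \ref{lem:entry}, and the degree is one.

Let $n_3=2$, and suppose that link $3$ is not parallel. Put $u_3=\ii d_3-\tau b_3$, $v'=u(z)-c_2u_3$ and $\Delta'=w_2-c_3b_3$. By \eqref{eq:conic} for link $2$ we have $\Delta'^2=v'^2+\rho_2$, where $\rho_2=s_2^2u_3^2-a_2^2\ne0$. With $\omega=\Delta+\Delta'=w-c_3b_3$ and $h=v'-v=c_1U+\const$, we get
\[
4(\Delta v'+\Delta'v)^2=(\omega^2-h^2-\rho_1-\rho_2)^2-4\rho_1\rho_2 .
\]
The right side has the four simple roots given by $\omega^2=h^2+(\sqrt{\rho_1}\pm\sqrt{\rho_2})^2$, and these values of $\omega^2$ grow like $U^2$. So the degree is two and (1) holds.

If link $3$ is parallel, then $w_2=\const-\tau c_2u_2$ by Lemma \ref{lem:two}(3). Hence $(\omega+\tau c_2v)^2=v^2+\rho_1$, where $\omega=w+\tau c_1c_2U+\const$. This quadratic equation in $v$ has discriminant $4(\omega^2-s_2^2\rho_1)$, which proves (2).
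\end{proof}

\section{Solvable manipulators}

\begin{Lem}\label{lem:flip}
Suppose that links $j$ and $k\ge j+2$ are crosses and that $d_{j+1}=\dots=d_k=0$. Then the pose is invariant under the \textbf{flip}
\[
(t_j,t_{j+1},t_{j+2},\dots,t_{k-1},t_k,t_{k+1})\mapsto
(-t_j,-t_{j+1}^{-1},t_{j+2}^{-1},\dots,t_{k-1}^{-1},-t_k^{-1},-t_{k+1}).
\]
\end{Lem}
\begin{proof}
A cross $g$ satisfies $Zg=-\ii gXZ$ and $Xg=\ii ZgZ$. The matrix $X$ commutes with every link, and $X\diag(1,t)=t\diag(1,t^{-1})X$. Insert $Z^2=1$ before link $j$ and move one factor to the right.
\end{proof}

The next proof is a variant of the factorisation of motion polynomials \cite{HSSfac}.

\begin{Lem}\label{lem:bound}
If joints $2,3,4,5$ are Bennett joints, then $d\le4$. If joints $3$ and $4$, or joints $2$ and $5$, are Bennett joints, then $d\le8$.
\end{Lem}
\begin{proof}
Consider $k$ consecutive links with Bennett ratio $b>0$ and zero offsets between them. Each is a scalar multiple of $1+\ii\kappa_j\lambda_0X$, where $\kappa_j=\tan(\alpha_j/2)>0$ and $\lambda_0=1+2\eps b$. Replace $\lambda_0$ by a variable $\lambda$, and scale the $k+1$ adjacent joint matrices to determinant one. Their product with the links is a matrix polynomial $P(\lambda)$, defined up to sign. It lies in the space $\mathcal P_k$ of complex matrices of degree at most $k$ with even diagonal and odd off-diagonal entries, and
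\begin{equation}\label{eq:det}
\det P=\prod_j(1+\kappa_j^2\lambda^2).
\end{equation}

For general joint parameters, $P(\ii/\kappa_j)\ne0$, since this holds when all parameters are $1$. The image of $P$ at the root belonging to the first link determines the first joint parameter. Every nearby solution of \eqref{eq:det} in $\mathcal P_k$ has a nearby image at that root. By parity, it is then divisible on the left by the corresponding linear factor. By induction, $P$ determines the joint parameters, and all nearby solutions of \eqref{eq:det} come from joint parameters. It therefore suffices to count isolated solutions of equations in $P$.

For $k=5$, the pose prescribes $P(1)$ and $P'(1)$. Hence
\[
P=P_0+(\lambda^2-1)^2\begin{pmatrix}y_1&y_2\lambda\\y_3\lambda&y_4\end{pmatrix}.
\]
Now \eqref{eq:det} gives four equations whose only nonlinear terms are $y_1y_4$ and $y_2y_3$. They are equivalent to two linear and two quadratic equations, so $d\le4$.

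For $k\le3$, evaluation at $\lambda_0$ embeds $\PP(\mathcal P_k)=\PP^{2k+1}$ in the space $\PP^7$ of dual quaternions. Up to a factor, \eqref{eq:det} is given by $k$ quadrics, one of which is the Study quadric. If joints $3$ and $4$ are Bennett joints, take $k=3$. For a given pose $g$, the motion $(r_1g_1)^{-1}g(g_5r_6)^{-1}$ is bilinear in $(t_1,t_6)$. So we get two equations of bidegree $(2,2)$, and $d\le8$. If joints $2$ and $5$ are Bennett joints, take $k=2$ twice. The motion $r_1g_1r_2g_2r_3$ then satisfies linear equations and three quadratic ones, and again $d\le8$.
\end{proof}

\begin{Thm}\label{thm:suff}
The manipulators listed in Theorem \ref{main} are solvable.
\end{Thm}
\begin{proof}
Case (1) is classical \cite{Pieper}. Close the loop with the given pose. The other three joints must carry a given point, or oriented plane, to a given one. The two invariants of rotation about the middle of these three axes give two linear equations on a product of two circles. These have at most four isolated solutions, and each extends in at most two ways.

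Assume now that (1) fails. In case (2) we have $d\le4$. In case (3), two commuting flips give an abelian group of deck transformations of order four, with at most four orbits on the sheets. In case (4) we have $d\le8$, and a flip has at most four orbits. So in each case $G$ is an extension of a subgroup of $S_4$ by an abelian group.
\end{proof}

\section{Bond theory}

From now on, no three consecutive axes are concurrent. Freezing joint $j$ at $t_j=0$ or $\infty$ makes $M$ a product $xy$ of a column and a row. If both are regular, then
\[
U=u(x),\qquad V=u(y),\qquad W=w(x)+w(y),\qquad T=0 .
\]
By Lemmas \ref{lem:two} and \ref{lem:three}, each of the four divisors $t_3^\sigma=0$ and $t_4^\tau=0$ dominates the hyperplane $T=0$. The function $T$ vanishes on them to first order, so $F$ is \'etale at their general points.

Fix general values of $U$ and $V$, and restrict $\cN$ to the $(W,T)$-plane. Over the line $T=0$ we find the following irreducible curves.
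\begin{itemize}
\item For each sign $\sigma$ there are $n_2$ \textbf{left components}, on which $t_3^\sigma=0$ and $t_2$ is constant. They correspond to the branches $w_L(U)$, and each has $n_4$ sheets.
\item For each sign $\tau$ there are $n_5$ \textbf{right components}, on which $t_4^\tau=0$ and $t_5$ is constant. They correspond to the mirror branches $w_R(V)$, and each has $n_3$ sheets.
\end{itemize}
Let $\Omega$ be the set of all these sheets. Then
\[
|\Omega|=2m,\qquad m=n_2n_4+n_3n_5 .
\]
There may be further sheets. Let $\Gamma$ be the group induced on $\Omega$ by the stabiliser of $\Omega$ in $G$. It is solvable if $G$ is. By (F1) it contains the monodromy group $\Gamma_0$ of the components over the $W$-line.

\begin{Lem}\label{lem:indep}
For a left component and a right component, $\Gamma_0$ is transitive on the pairs formed by one sheet of each.
\end{Lem}
\begin{proof}
We may assume $n_3=n_4=2$, and we must show that the branch sets differ. Up to translation, the branch set of the right component depends only on $U$, and that of the left component only on $V$. If link $3$ is not parallel, apply Lemma \ref{lem:three}(1). Otherwise link $2$ is not parallel. Equal midpoints would then make $w_L$ an affine function of slope $\pm c_1c_2$, whose absolute value is less than one. This contradicts Lemma \ref{lem:two}.
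\end{proof}

Let $\gamma=g_3[\sigma,\tau]$. If $\gamma$ is a unit, each left component of sign $\sigma$ meets each right component of sign $\tau$ at a point where $t_3^\sigma=t_4^\tau=0$. We call this point a \textbf{node} of type $(\sigma,\tau)$. It lies over
\begin{equation}\label{eq:W0}
W_0=w_L(U)+w_R(V)+\ell(\gamma).
\end{equation}
All four types occur, unless link $3$ is parallel. In that case only $\sigma=\tau$ occurs.

\begin{Lem}\label{lem:smooth}
Let $P$ be a point of a component over a finite value of $W$, and suppose that $P$ is not a node. Then only sheets of this component converge to $P$. The branch curve at $P$, if there is one, is transversal to $T=0$.
\end{Lem}
\begin{proof}
We treat a right component with $\tau=+$. Let $N=g_1r_2g_2r_3g_3$, let $x$ be its first column, and put
\[
c=(N_{++}N_{--}+N_{+-}N_{-+})/\det N\in\DD .
\]
After multiplication by complex diagonal matrices on both sides, $N$ has determinant one and first column $(1+\eps(w+u),\,1+\eps(w-u))$. The entries of this normal form are polynomials in $u$, $w$, $c\pr$, $c\du$.

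Let $Y$ be the normalisation of the $(u,w)$-plane in $\CC(t_2,t_3)$. Since $U$ is general, $Y$ and the curve $u=U$ are smooth at the point corresponding to $P$. Suppose that $c$ is bounded along this curve at $P$. Then $c$ is regular on $Y$ there, again because $U$ is general. We absorb the right diagonal factor into $t_4$. The product of $Y$ with the lines of $t_5$ and of the rescaled $t_4$ is then a smooth birational model on which $F$ is regular at $P$. On this model $T$ is a local coordinate and $P$ is isolated in its fibre. The claim follows from (F3), since the local degree is at most two.

It remains to bound $c$. This is clear if $t_2$ and $t_3$ have limits in $\CC^*$. In any case the limit of $x$ satisfies \eqref{eq:bil}. As $U$ is general, no nonzero multiple of a column of $g_1$ satisfies \eqref{eq:bil}.

\textbf{Case I: $t_2\to0$} (the case $t_2\to\infty$ is the same). The limit of $x$ is a multiple of $g_1\e_+$, so it is zero. Hence an entry of $K=g_2r_3g_3$ vanishes at the limit. By Lemma \ref{lem:entry}, joint $3$ is a Bennett joint and $K_{++}=\mu\kappa$ with $\mu=t_3-t^*\to0$. We have
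\[
\diag(1,t_2)\,K\,\diag(t_2^{-1},1)=
\begin{pmatrix}\kappa\mu/t_2&K_{+-}\\K_{-+}&t_2K_{--}\end{pmatrix}.
\]
If $\mu/t_2$ is bounded, this matrix has an invertible limit, so $c$ is bounded. Otherwise $x/\mu$ tends to a nonzero multiple of $g_1\e_+$, which is impossible.

\textbf{Case II: $t_3^\sigma\to0$ and $t_2$ has a limit in $\CC^*$.} The limit of $x$ is $\gamma$ times a column of $K=g_1r_2g_2$, up to a unit. By \eqref{eq:bil}, $\gamma$ is a unit. If the column is regular, then $P$ is a node. Otherwise \eqref{eq:bil} forces one of its entries to vanish. So joint $2$ is a Bennett joint, and the entry is $\mu\kappa$ with $\mu=t_2-t^*\to0$. If $\mu/t_3^\sigma$ is bounded, we divide the corresponding row of $N$ by $t_3^\sigma$. As in Case I we obtain an invertible limit. Otherwise we divide that row by $\mu$, and $u(x)$ tends to a value independent of $U$. This is impossible.
\end{proof}

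We now study a node of type $(\sigma,\tau)$. Put $p=t_3^\sigma$, $q=t_4^\tau$ and $\theta=g_3[-\sigma,\tau]/\gamma$. Let $x,\tilde x$ be the columns $\sigma,-\sigma$ of $A=g_1r_2g_2D_3$. Let $y,\tilde y$ be the rows $\tau,-\tau$ of $B=D_4g_4r_5g_5$. Up to a complex factor,
\[
M=\gamma(x+p\theta\tilde x)(y+q\theta\tilde y)+pq\,\gamma(1-\theta^2)\tilde x\tilde y .
\]
After fixing $U$ and $V$, the functions $p,q$ are local coordinates, and
\begin{align*}
T&=\frac{pq\,(1+O(p,q))}{2(\gamma\pr)^2\chi_L\chi_R},\qquad
\chi_L=\frac{x\pr_+x\pr_-}{\det A\pr},\quad \chi_R=\frac{y\pr_+y\pr_-}{\det B\pr},\\
W&=W_0+\varphi_Lp^k+\varphi_Rq^{k'}+O(p^{k+1},q^{k'+1},pq).
\end{align*}
Here $\varphi_Lp^k$ is the leading term of the change of $w(x+p\theta\tilde x)$ when $u(x+p\theta\tilde x)=U$ is kept fixed. The term $\varphi_Rq^{k'}$ is its mirror. We have $k,k'\le2$ by Lemma \ref{lem:three}. Put
\[
\lambda_L(U)=\chi_L^k\varphi_L,\qquad \lambda_R(V)=\chi_R^{k'}\varphi_R .
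\]
We call the left end \textbf{tangential} if $c_1=a_2=d_2=0$, and the right end tangential if $c_5=a_4=d_5=0$.

\begin{Lem}\label{lem:lambda}
If the left end is not tangential, then $k=1$. Suppose moreover that $c_1=d_2=0$, $a_1a_2\ne0$, and joint $2$ is not a Bennett joint. Consider two nodes with opposite signs $\sigma$ whose branches $w_L$ differ by a constant. Then their functions $\lambda_L$ are not proportional.
\end{Lem}
\begin{proof}
A dot denotes the derivative with respect to $p$ at $p=0$.

\textbf{Case I: link $2$ is not parallel.} Apply Lemma \ref{lem:conic} to $z=g_2D_3(\e_\sigma+p\theta\e_{-\sigma})$. By Lemma \ref{lem:entry}, $\dot w_2$ and $\dot u_2$ are not both zero. The coefficient of $p$ in $W$ is
\[
\dot w_2+\dot u_2\,\frac{u_2-c_1U}{\Delta},\qquad u_2=\ii d_2-\sigma b_2 .
\]
It can vanish identically only if the fraction is constant. For irrational $\Delta$ this means $c_1=u_2=0$, which is the tangential case. At a Bennett joint we have $\Delta=\pm(U-c_1u_2)$ and $u_2\ne0$. A constant fraction would then need $c_1^2=1$, which is impossible.

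Under the further hypotheses, both nodes give the same smooth conic \eqref{eq:conic}, and $u_2=-\sigma b_2\ne0$. The poles of $\chi_L$ are $t_2=0$ and $t_2=\infty$. By \eqref{eq:ends} these are the points $(-b_1,u_2)$ and $(b_1,-u_2)$ of the conic. There $\varphi_L$ takes the values $\dot w_2\pm\dot u_2$, so $\lambda_L$ has a pole at one of them. For the other node, $\lambda_L$ can have poles only at $(-b_1,-u_2)$, at $(b_1,u_2)$, and where $\Delta=0$. Since $b_1u_2\ne0$, the two functions are not proportional.

\textbf{Case II: link $2$ is parallel.} Then links $1$ and $3$ are not parallel, so $s_1\theta\pr\ne0$. Scale $A$ to determinant one, and put $c=x_+\tilde x_-+x_-\tilde x_+$. We find
\[
c\pr=c_1,\qquad c\du=-s_1\bigl(2a_1+a_2(t_2+t_2^{-1})\bigr).
\]
Differentiating $\ell(x_+x_-)$ and $\ell(x_+/x_-)$ in the direction $\theta\tilde x$ gives
\[
2\chi_L\dot w=(\theta c)\du-2w(\theta c)\pr,\qquad
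2\chi_L\dot u=-\sigma(\theta\du-2w\theta\pr).
\]
By Lemma \ref{lem:two}(3), the coefficient of $p$ in $W$ is $\dot w+\sigma c_1\dot u$. Hence $k=1$ and $2\lambda_L=\theta\pr c\du$. The only finite pole of this function is $U=-\sigma b_1$, which depends on $\sigma$ when $a_1\ne0$.
\end{proof}

For the rest of this section, assume that at most one end is tangential. Then $(k,k')\ne(2,2)$. At a node, the critical curve of $(W,T)$ is smooth, with leading terms $k\varphi_Lp^k=k'\varphi_Rq^{k'}$. It maps injectively onto a branch curve with leading terms
\begin{equation}\label{eq:branch}
(W-W_0)^{k+k'}=C_{k,k'}\,\lambda_L^{k'}\lambda_R^{k}\,\bigl((\gamma\pr)^2T\bigr)^{kk'},
\end{equation}
where $C_{k,k'}$ is a nonzero numerical constant. This curve is not transversal to $T=0$. The local monodromy at the node is transitive on its $k+k'$ sheets and is generated by transpositions.

We call two nodes \textbf{linked} if their branch curves coincide. By Lemma \ref{lem:smooth}, no other point of a component has such a branch curve. A suitable small loop around it therefore gives the following.

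\begin{Lem}\label{lem:nu}
For every node $P$, the group $\Gamma$ contains an element $\nu_P$ that is a product of disjoint transpositions, one at each node linked with $P$, including $P$ itself. The transposition at $P$ exchanges a sheet of its left component with a sheet of its right component. \qed
\end{Lem}

\begin{Lem}\label{lem:linked}
Two distinct linked nodes have different types. Let $(\sigma,\tau)$ be the type of one of them.
\begin{enumerate}
\item If the types differ only in $\sigma$, then links $1$ and $3$ are crosses and $d_2=d_3=0$.
\item If they differ in both signs, then $\sigma d_3+\tau d_4=0$, and joints $2$ and $5$ are not Bennett joints. If moreover $a_2a_4\ne0$, then links $1$ and $5$ are crosses and $d_2=d_5=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Linked nodes have the same $W_0$ for general $U$ and $V$. By \eqref{eq:W0}, their branches $w_L$ differ by a constant, and so do their branches $w_R$. By Lemma \ref{lem:two}, the types are different. Whenever $\sigma$ changes, joint $2$ is not a Bennett joint and \eqref{eq:sym} holds. If also $a_2\ne0$, then $c_1=d_2=0$ and $k=1$ at both nodes. By \eqref{eq:branch} the two functions $\lambda_L$ are then proportional. So $a_1=0$ by Lemma \ref{lem:lambda}, and link $1$ is a cross. Comparing the constants in \eqref{eq:W0} completes the proof of (2).

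In (1), link $3$ is not parallel. The constants in \eqref{eq:W0} give $\ii d_3-\tau b_3=0$, so $d_3=a_3=0$. Hence $a_2\ne0$, since axes $2,3,4$ are not concurrent. Thus link $1$ is a cross and $d_2=0$. As in Lemma \ref{lem:flip},
\[
ZA(t_2)=\ii t_2A(-t_2^{-1})X .
\]
So the two nodes have the same columns $x,\tilde x$, up to the factor $Z$ and a common scalar. Since $a_3=0$, we have $\theta\in\CC$. Therefore $\lambda_L/\theta$ is the same at both nodes up to sign, and $\lambda_R/\theta^{k'}$ is the same. By \eqref{eq:branch}, $|\theta\gamma|$ is the same at both nodes. This says $|\cos(\alpha_3/2)|=|\sin(\alpha_3/2)|$, so link $3$ is a cross.
\end{proof}

\section{Unsolvable manipulators}

We keep the assumption that no three consecutive axes are concurrent. The nodes decide all cases except those treated in the first two subsections.

\subsection{Freezing the second joint}

\begin{Prop}\label{prop:jordan}
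The manipulator is not solvable in either of the following cases.
\begin{enumerate}
\item Joints $2$ and $5$ are Bennett joints and link $3$ is parallel.
\item Both ends are tangential.
\end{enumerate}
\end{Prop}
\begin{proof}
In both cases $n_3=n_4=2$, links $1$ and $2$ are not parallel, and $b_1>0$. In case (1) we have $|\Omega|=8$, and $d\le8$ by Lemma \ref{lem:bound}. In case (2) we have $|\Omega|=16$. So $\Omega$ contains all sheets. We compute the local monodromy at $P=(-b_1,V,W,0)$, for general $V$ and $W$.

The divisor $t_2=0$ maps onto the plane $U=-b_1$, $T=0$. We claim that $\CC(V,W)$ is algebraically closed in its function field. The relative algebraic closure embeds in the function fields of the two surfaces $t_2=t_4=0$ and $t_2=t_3=0$, since both dominate the plane. By Lemma \ref{lem:entry}, the first field is $\CC(t_5)(W)$, where $t_5$ is algebraic over $\CC(V)$. In the second field $\CC(V)$ is algebraically closed, by the mirror of Lemma \ref{lem:three}. This proves the claim. By (F3), all points of the divisor $t_2=0$ over $P$ at which $F$ is regular map to a single point $P'\in\cN$.

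On every left component, $t_2\to0$ as $U\to-b_1$. In case (1) this holds because $U$ has degree one in $t_2$. In case (2) the conic is $\Delta^2=U^2-b_1^2$, which has only one point with $U=-b_1$. So all sheets of left components converge to $P'$.

Now take a right component, and put $z=g_2r_3g_3\e_\tau$. For general $t_3$, the conic \eqref{eq:conic} has two points with $U=-b_1$. One has $t_2=0$ and $w=\ell(z_+)+\const$. The other has $t_2\in\CC^*$ and $w=\ell(z_-)+\const$. Both $\ell(z_\pm)$ have degree one in $t_3$, so each gives one point over $P$. The first maps to $P'$. The second is isolated in its fibre and lies on no other divisor over $T=0$. By (F3), exactly one sheet converges to it.

By (F2), the local monodromy fixes a set $\Phi$ containing one sheet of each right component, and it is transitive on the other sheets. We have $(d,|\Phi|)=(8,2)$ or $(16,4)$. There are two right components with different branch sets. In case (1) their midpoints have slopes $1$ and $-1$ in $V$. In case (2) take the two branches $w_R$ of one sign. Hence some element of $\Gamma_0$ exchanges the sheets of one right component and fixes those of another. So $\Phi$ is not a block, and Lemma \ref{lem:jordan} applies.
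\end{proof}

\subsection{A cross next to a parallel link}

Write $v_j$ for the direction of axis $j$. If link $1$ is a cross and link $2$ is parallel, then the pose determines $v_1$ and the centre $O$ of the cross. The direction $v_1$ enters the problem only through the linear equation $v_1\cdot v_3=0$. This allows us to use (F4).

\begin{Prop}\label{prop:UPU}
Suppose that links $1$ and $3$ are crosses, link $2$ is parallel, $d_3=0$ and $n_5=1$. If the manipulator is solvable, it belongs to family (3) of Theorem \ref{main}.
\end{Prop}
\begin{proof}
Here $a_4>0$ and link $5$ is not parallel. Fix the last body. Then $(t_5,t_6)$ determines axis $4$ and, on it, the centre $Q$ of the second cross. Up to the flip, the solutions are the pairs $(t_5,t_6)$ with
\[
|Q-O|^2=a_2^2,\qquad v_1\cdot\psi=0,\qquad\text{where }\psi=(Q-O)\times v_4 .
\]
Fix a general $O$. By Lemma \ref{lem:circles}, the first equation defines an irreducible curve $C$, and $\psi$ does not vanish on its affine part. We show that $\psi$ has at least five poles on $C$. We then show that $\psi\colon C\to\PP^2$ is birational onto its image, except in family (3). The result follows from (F4).

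\textbf{Poles.} The curve $C$ has two points with $t_5=0$. At each of them, $O$ is a general point of an isotropic plane through axis $5$. Let $h$ be its height above the foot of link $4$. The polar part of $\psi$ is a nonzero multiple of $a_4c_4\pm\ii s_4h$, so it is not zero. The same holds at $t_5=\infty$. This gives four poles.

The curve $C$ meets $t_6=0$ with total multiplicity two, at points where $t_5\in\CC^*$ is a local coordinate. The coefficient of $t_6^{-1}$ in $\psi$ vanishes only as far as both Pl\"ucker vectors of axis $4$ lose their poles. Their polar coefficients are, up to units, the primal and dual parts of the product of the entries in one column of $g_4r_5g_5$. By Lemma \ref{lem:entry}, they have at most one common zero, and it is simple. So there is a fifth pole.

\textbf{Birationality.} The positions of axis $4$ form a two-parameter family of lines. A general plane $\Pi$ through a general member contains only finitely many members. Otherwise any two members would meet without all being coplanar. They would then pass through one point, possibly at infinity, and axes $4,5,6$ would be concurrent.

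Suppose that $\psi$ is not birational. Then for general $(t_5,t_6)$, general $\Pi$, and general $O\in\Pi$ at distance $a_2$ from $Q$, a second pair $(t_5',t_6')$ has its line in $\Pi$ and satisfies $|Q'-O|^2=a_2^2$. Varying $O$ shows that one such pair has $Q'=Q$. Varying $\Pi$ shows that one such pair also has the same line. Necessarily $t_5'\ne t_5$.

Use coordinates on link $5$ in which axis $5$ is the third coordinate axis, and axis $6$ passes through $R=(a_5,0,0)$ with $v_6=(0,-s_5,c_5)$. The two pairs give the same values of
\[
|Q-R|^2=\const-2a_5Q_1,\qquad v_6\cdot(Q-R)=\const-s_5Q_2 .
\]
These determine $t_5$ unless $a_5=0$. So joint $5$ is not a Bennett joint. Hence link $4$ is parallel, $a_5=0$, and the two pairs have opposite values of $Q_1$. Then $\det(v_4,v_6,Q-R)=s_5Q_1$ changes sign, so the two positions of axis $4$ have opposite orientations. It follows that $c_5=v_4\cdot v_6=0$ and $\pm d_4=v_4\cdot(Q-R)=0$. This is family (3).
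\end{proof}

\begin{Prop}\label{prop:UPPU}
Suppose that links $1$ and $5$ are crosses and links $2$ and $4$ are parallel. If the manipulator is solvable, it belongs to family (3) of Theorem \ref{main}.
\end{Prop}
\begin{proof}
Let $v$ be the vector from the centre of the first cross to the centre of the last. Let $n$ be the direction of the common normal of link $3$. Then
\[
v=(a_3+x'-x)n+y'\,v_4\times n-y\,v_3\times n+d_3v_3+d_4v_4,
\]
where $x^2+y^2=a_2^2$ and $x'^2+y'^2=a_4^2$. Put $\xi=x'-x$. In the frame of link $3$, the functions $\xi,y,y'$ are affine coordinates of $v$. The two circles parametrise birationally the quartic surface $S$ given by
\[
\Psi=(\xi^2-x^2-x'^2)^2-4x^2x'^2=0 .
\]
A solution is an orientation of link $3$ with $v_1\cdot v_3=v_6\cdot v_4=0$ and $v\in S$.

We first count solutions. The two linear conditions define a curve of bidegree $(2,2)$. On it, $v_3$ and $v_4$ have four poles each, and none in common. At a pole of $v_3$, the function $y'$ has a pole, $y$ has a general finite value, and $\xi/y'\to\pm\ii$. Since $|v|^2$ is constant, $\xi^2-x^2-x'^2$ equals $2c_3yy'$ plus an affine function of $\xi,y,y'$. Hence $\Psi/y'^2$ tends to a quadratic polynomial in $y$ with leading coefficient $-4s_3^2\ne0$. The poles of $v_4$ are symmetric. So $\Psi$ has $16$ poles. Its zeros are simple for general $v$, and $d=16$.

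Fix a general $v$. The orientations with $v\in S$ form a surface $\Sigma$. It is fibred by rotations about $v$ over a spherical section of $S$, so it is irreducible by Lemma \ref{lem:circles}. Let $\Sigma'$ be its image under $([v_3],[v_4])$ in $\PP^2\times\PP^2$. Both projections of $\Sigma'$ are dominant, since $y$ and $y'$ are nonconstant on that section. By Bertini's theorem, a general line $v_6\cdot v_4=0$ cuts out an irreducible curve on $\Sigma'$. This curve maps birationally to the first factor, because a general line through one point of a finite fibre misses the others. By (F4), $G$ has a subquotient $S_{16/f}$, where $f$ is the degree of $\Sigma\to\Sigma'$.

If $G$ is solvable, then $f\ge4$. So all sign changes of $v_3$ and $v_4$ occur. This means that $c_3=0$ and that $S$ is invariant under the half-turns about $n$, $v_3$ and $v_4$. The surface $S$ is centrally symmetric about $a_3n+d_3v_3+d_4v_4$. It has no other centre, since it is not a cylinder. Hence $a_3=d_3=d_4=0$, which is family (3).
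\end{proof}

\subsection{The classification}

\begin{Thm}\label{thm:nec}
A solvable manipulator without three consecutive concurrent axes belongs to one of the families (2), (3), (4) of Theorem \ref{main}.
\end{Thm}
\begin{proof}
By Proposition \ref{prop:jordan}(2), at most one end is tangential. So Lemmas \ref{lem:nu} and \ref{lem:linked} apply. Recall that transpositions forming a connected graph generate the symmetric group.

\textbf{Case I: the types of two linked nodes differ in exactly one sign.} After reversing the chain if necessary, this sign is $\sigma$. Then links $1$ and $3$ are crosses, $d_2=d_3=0$, and $n_3=n_4=2$. The flip $\iota$ of Lemma \ref{lem:flip} commutes with $\Gamma$. It exchanges left components of opposite signs, and it exchanges the two sheets of each right component. Every node $P$ is linked with $\iota P$, whose type differs only in $\sigma$.

If $P$ is linked with a third node, then two linked nodes differ only in $\tau$. By the mirror of Lemma \ref{lem:linked}(1), we are in family (3). Otherwise every $\nu_P$ induces a transposition on $\Omega/\iota$. Together with their conjugates under $\Gamma_0$, these transpositions connect all $2n_2+2n_5$ elements of $\Omega/\iota$. Solvability forces $n_2=n_5=1$. Joint $2$ is not a Bennett joint, since $a_1=0$. So link $2$ is parallel, and Proposition \ref{prop:UPU} gives family (3).

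\textbf{Case II: distinct linked nodes always differ in both signs.} Consider the $m$ sheets of the left and right components of sign $+$. This set is preserved by $\Gamma_0$ and by $\nu_P$ for every node $P$ of type $(+,+)$. Each such $\nu_P$ acts on it as a transposition. By Lemma \ref{lem:indep}, these elements generate $S_m$. Hence
\[
m=n_2n_4+n_3n_5\le4 .
\]
If link $3$ is parallel, then $n_3=n_4=2$, so joints $2$ and $5$ are Bennett joints. This contradicts Proposition \ref{prop:jordan}(1). So link $3$ is not parallel, and nodes of all four types exist.

\textbf{Case IIa: no two nodes are linked.} Then every $\nu_P$ is a transposition of $\Omega$, and $\Gamma=S_{2m}$ by Lemma \ref{lem:indep}. So $m=2$ and all $n_j=1$. Joints $3$ and $4$ are then Bennett joints, so links $2$ and $4$ are not parallel. Hence joints $2$ and $5$ are Bennett joints too. This is family (2).

\textbf{Case IIb: two nodes are linked.} By Lemma \ref{lem:linked}(2), joints $2$ and $5$ are not Bennett joints. If $n_2=1$, then link $2$ is parallel, so $n_3=2$, and $m\le4$ gives $n_5=1$. The same holds in reverse. So either links $2$ and $4$ are both parallel, or $n_2=n_5=2$ and $n_3=n_4=1$. In both situations $a_2a_4\ne0$. Therefore links $1$ and $5$ are crosses and $d_2=d_5=0$. In the first situation, Proposition \ref{prop:UPPU} gives family (3). In the second, joints $3$ and $4$ are Bennett joints, which is family (4).
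\end{proof}

\begin{Thm}\label{thm:S16}
If no link is parallel, $d_2d_3d_4d_5\ne0$ and $|d_3|\ne|d_4|$, then $G=S_{16}$.
\end{Thm}
\begin{proof}
No three consecutive axes are concurrent, neither end is tangential, and all $n_j=2$. So $|\Omega|=16=d$. By Lemma \ref{lem:linked}, no two nodes are linked. As in Case IIa above, $G=\Gamma=S_{16}$.
\end{proof}

\end{document}
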